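\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{convention}{Convention}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\olO}{\overline{\Omega}}
\newcommand{\dO}{\partial\Omega}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\LLip}{L\text{-}\mathrm{Lip}}
\newcommand{\fBH}{\mathfrak{B}(H)}

\title{Elliptic boundary conditions and uniform K-homology\\ via graph projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
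A theorem of Lyko attaches absolute and relative uniform K-homology classes to the boundary conditions of a uniformly elliptic differential operator. We give a short proof, in which the operator calculus of the original argument is replaced by one identity for the projections onto the graphs of two closed operators. The proof works on every open subset of a manifold of bounded geometry. It also shows that the hypothesis of interpolation-regularity can be weakened to ordinary regularity.
\end{abstract}

\section{Introduction}

Elliptic operators are unbounded, while the cycles of K-homology are bounded operators. One passes from the former to the latter by the bounded transform
\[
F_T:=T(1+T^*T)^{-1/2}.
\]
The main task is then to show that the non-local operator $F_T$ commutes with functions up to compact errors. On a closed manifold this follows from the pseudo-differential calculus. In the presence of a boundary $T$ depends on a boundary condition and is often not self-adjoint, and another argument is needed.

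\subsection*{Boundary conditions and K-homology}

Baum, Douglas and Taylor \cite{BDT89} obtained relative cycles from first-order operators on compact manifolds with boundary. Their construction was axiomatized by Forsyth, Goffeng, Mesland and Rennie \cite{FGMR19} and extended to higher order by Fries \cite{Fri25}. Fries assumes that commutators are controlled by a fractional power of $1+T^*T$, and verifies this in examples by complex interpolation.

Uniform K-homology, due to \v{S}pakula \cite{Spa09}, asks in addition that the compact errors be approximable by operators of finite rank uniformly over the space. In the absence of a boundary, \v{S}pakula and Engel \cite{Eng18} constructed the classes of uniformly elliptic operators in this theory. Boundary conditions were treated in Lyko's thesis \cite{Lyk26}. The proof there uses fractional Sobolev spaces on domains, complex interpolation, a Schatten-class Rellich theorem, and an operator calculus on the domains of the powers of $1+T^*T$. Commutators and changes of boundary condition require separate computations. Engel and Lyko \cite{EL26} have since proved a non-uniform version for Lipschitz domains in arbitrary Riemannian manifolds, again by interpolation and the operator calculus.

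\subsection*{Results of this article}

We reprove the central result of the thesis, \cite[Theorems 1.5 and 6.22]{Lyk26}, on which its index-theoretic applications rest. Here is an abridged statement. The complete one is Theorem \ref{Main}.

\begin{thm}\label{Intro}
Let $\Omega$ be an open subset of a manifold of bounded geometry, and let $T$ be a boundary condition for a symmetric uniformly elliptic differential operator over $\olO$. Then $F_T$ defines a class
\begin{itemize}
\item[(i)] in $K^u_*(\Omega)$;
\item[(ii)] in $K^u_*(\olO,\dO)$, if $T$ is local and semi-regular;
\item[(iii)] in $K^u_*(\olO)$, if $T$ is local, self-adjoint and regular.
\end{itemize}
The first two classes are determined by the principal symbol.
\end{thm}

On rough domains, \cite{Lyk26} proves (ii) and (iii) under the stronger hypothesis of (semi-)interpolation-regularity. We do not need it.

\subsection*{The method and its sources}

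Let $S$ and $T$ be closed operators, and let $a$ be a function mapping $\dom(T)$ to $\dom(S)$. Then
\[
a\cdot(u,Tu)=(au,Sau)-\big(0,(Sa-aT)u\big).
\]
So $a$ maps the graph of $T$ into the graph of $S$, up to the error $Sa-aT$. If this error has lower order, and the same holds with $S$ and $T$ exchanged, then $a$ intertwines the two graph projections modulo compact operators. Since $F_T$ is an integral of corners of the graph projections of $tT$ for $0<t\le1$, it follows that $F_Sa-aF_T$ is compact. The case $S=T$ is pseudo-locality. The case $S=T^*$ compares $F_T$ with its adjoint. The general case shows that neither the boundary condition nor the lower-order terms matter. No commutator with $T^*T$ or its powers has to be formed, which is why the operator calculus can be dispensed with.

Several of the ingredients are known. The matrix of a graph projection goes back to Stone \cite{Sto51}. Comparing two graph projections through their one-sided distances is the gap estimate of perturbation theory \cite[Section IV.2]{Kat76}, and rescaled graph projections are familiar in index theory \cite{ENN96}. Our integral is that of Baaj and Julg \cite{BJ83} after a change of variables. The idea that gaining any positive power suffices for its convergence appears in \cite[Appendix A]{GM15} and in earlier work of Wahl and of Grensing; see \cite{Fri25} for references. The integration by parts in Lemma \ref{Interpolation} is of the kind used by Ka{\l}amajska and Peszek \cite{KP12}, following Maz'ya. From elliptic theory we quote only interior regularity and Rellich's theorem on a Euclidean ball.

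\subsection*{Outline}

Section \ref{SecKHom} recalls uniform Fredholm modules and reduces their defining conditions to partitions of unity. Section \ref{SecGraph} contains the argument with graph projections. Section \ref{SecElliptic} verifies its hypotheses for differential operators, and Section \ref{SecClasses} deduces the theorem.

\section{Uniform K-homology of domains}\label{SecKHom}

We fix the geometric setting and recall the definitions from \cite{Spa09,Lyk26}. We then show that it is enough to test them on smooth functions supported in single charts.

\subsection{Manifolds of bounded geometry}

\begin{convention}
$M$ is an $n$-dimensional Riemannian manifold of bounded geometry: its injectivity radius is positive, and its curvature is bounded together with each covariant derivative. $E\to M$ is a Hermitian bundle of rank $k$ with a metric connection whose curvature is bounded in the same sense. $\Omega\subseteq M$ is an arbitrary open subset, and both $\Omega$ and $\olO$ carry the distance of $M$. We put $H:=L^2(\Omega;E)$, let $\rho$ be the representation by multiplication operators, and write $f$ for $\rho(f)$.
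\end{convention}

We use the following standard facts \cite[Appendix 1]{Shu92}. For some $r_0>0$, normal coordinates and radial parallel transport trivialize $M$ and $E$ over every ball $B(x,r_0)$. In these \emph{normal charts} the Sobolev norms of integer order are equivalent to the Euclidean ones, uniformly in $x$. Given $0<r<r_0/3$, choose a maximal $r/2$-separated family $(x_i)$ in $M$. There is a partition of unity by non-negative functions $\psi_i\in C_c^\infty(B(x_i,r))$ whose derivatives of each order are bounded uniformly in $i$. By volume comparison, a set of diameter at most $R$ meets at most $\nu(R,r)<\infty$ of the balls $B_i:=B(x_i,3r)$. Suppressing $r$ from the notation, we set
\[
I_\Omega:=\{i\mid B_i\subseteq\Omega\},\qquad I_{\olO}:=\{i\mid B_i\cap\olO\neq\emptyset\}.
\]

\subsection{Uniform Fredholm modules}

\begin{definition}
A family $(K_i)$ of bounded operators between two Hilbert spaces is \emph{uniformly approximable} if for each $\varepsilon>0$ there is an $N$ such that every $K_i$ lies within $\varepsilon$ of an operator of rank at most $N$. We then write $K_i\sim0$, and $K_i\sim K_i'$ means $K_i-K_i'\sim0$.
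\end{definition}

This property is preserved by sums, adjoints, composition with uniformly bounded families, and norm limits that are uniform in $i$. A constant family of compact operators has it.

For $X\in\{\Omega,\olO\}$ let $\LLip_R(X)$ be the set of $L$-Lipschitz functions $f\in C_c(X)$ with $|f|\le1$ and support of diameter at most $R$. Extension by zero embeds $\LLip_R(\Omega)$ in $\LLip_R(\olO)$, because the extension is continuous and $\Omega$ is dense in $\olO$. For a map $\sigma\colon C_0(X)\to\fBH$ we say that \emph{$\sigma(f)\sim0$ over $X$} if the family $(\sigma(f))_{f\in\LLip_R(X)}$ is uniformly approximable for all $L$ and $R$.

\begin{definition}\label{DefModule}
Let $(X,Z)$ be one of the pairs $(\Omega,\emptyset)$, $(\olO,\dO)$, $(\olO,\emptyset)$, and let $F\in\fBH$. Then $(H,\rho,F)$ is a \emph{uniform Fredholm module} over $(X,Z)$ if
\[
[F,f]\sim0\ \text{ over }X,\qquad (1-F^2)f\sim0\ \text{ and }\ (F-F^*)f\sim0\ \text{ over }X\setminus Z.
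\]
An empty $Z$ is omitted from the notation.
\end{definition}

By the first condition, $f$ may equally be placed on the left in the other two.

For $p\ge0$, a \emph{$p$-multigrading} of $E$ consists of unitary bundle maps $\kappa,\varepsilon_1,\dots,\varepsilon_p$ which anticommute pairwise and satisfy $\kappa^2=1$ and $\varepsilon_j^2=-1$. A possibly unbounded operator $T$ on $H$ is \emph{odd and multigraded} if $\kappa T\kappa^*=-T$ and $\varepsilon_jT\varepsilon_j^*=T$, domains included. A module is \emph{$p$-multigraded} if $F$ is odd and multigraded. For $p=-1$ there is no grading and no condition.

Such a module has a class in $K^u_{-p}(X,Z)$, which is constant along norm-continuous paths of modules. The excision map $K^u_{-p}(\olO,\dO)\to K^u_{-p}(\Omega)$ is defined by restricting $\rho$ to $C_0(\Omega)$. The restriction map $K^u_{-p}(\olO)\to K^u_{-p}(\olO,\dO)$ regards a module over $\olO$ as one over the pair.

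\begin{lemma}\label{Perturb}
Let $(H,\rho,F)$ be a $p$-multigraded uniform Fredholm module over $(X,Z)$. Let $K\in\fBH$ be odd and multigraded, with $[K,f]\sim0$ over $X$ and $Kf\sim0$ over $X\setminus Z$. Then $(H,\rho,F+K)$ is such a module too, and has the same class.
\end{lemma}

\begin{proof}
Over $X\setminus Z$ we have $K^*f\sim(K\bar f)^*\sim0$ and $KFf\sim KfF\sim0$. Hence $F+sK$ satisfies Definition \ref{DefModule} for all $s\in[0,1]$.
\end{proof}

\subsection{Reduction to partitions of unity}

The approximation in the next proof also appears, for another purpose, in \cite[Lemma A]{Lyk26}.

\begin{lemma}\label{Test}
Let $X\in\{\Omega,\olO\}$, and let $\sigma\colon C_0(X)\to\fBH$ be bounded and linear. If $(\sigma(\psi_i))_{i\in I_X}$ is uniformly approximable for each $0<r<r_0/3$, then $\sigma(f)\sim0$ over $X$.
\end{lemma}

\begin{proof}
For $i\in I_{\olO}$ pick $y_i\in B_i\cap\olO$, with $y_i\in\dO$ unless $B_i\subseteq\Omega$. This is possible because $B_i$ is connected. For $f\in\LLip_R(X)\subseteq\LLip_R(\olO)$ put
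\[
f_r:=\sum_{i\in I_{\olO}}f(y_i)\psi_i .
\]
Then $|f-f_r|\le4rL$ on $\olO$. At most $\nu(R,r)$ coefficients $f(y_i)$ are non-zero. These have modulus at most $1$, and their indices lie in $I_X$. So for fixed $r$ the operators $\sigma(f_r)$ form a uniformly approximable family. As $r\to0$ they converge to $\sigma(f)$ uniformly in $f$.
\end{proof}

\section{Graph projections}\label{SecGraph}

This section is pure operator theory. Let $T$ be a closed, densely defined operator on $H$. We give $\dom(T)$ the graph norm $\|u\|_T=(\|u\|^2+\|Tu\|^2)^{1/2}$. The operator $(1+T^*T)^{-1}$ is bounded from $H$ to $\dom(T)$, and \cite[Lemma 5.8]{Sch12}
\begin{equation}\label{Basic}
F_T^*=F_{T^*},\qquad 1-F_T^*F_T=(1+T^*T)^{-1}.
\end{equation}

For $0<t\le1$ let $P_t$ be the orthogonal projection of $H\oplus H$ onto the graph of $tT$. If $u=(1+t^2T^*T)^{-1}v$, then $(v,0)-(u,tTu)=(t^2T^*Tu,-tTu)$ is orthogonal to this graph. So the lower left entry of $P_t$ is $tG_T(t)$, where
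\[
G_T(t):=T(1+t^2T^*T)^{-1}.
\]

\begin{lemma}\label{Integral}
The function $G_T$ is norm-continuous on $(0,1]$. With $d\mu(t):=\frac2\pi(1-t^2)^{-1/2}\,dt$, the integrals $\int_\varepsilon^1G_T\,d\mu$ converge strongly to $F_T$ as $\varepsilon\to0$.
\end{lemma}

\begin{proof}
If $T=V|T|$ is the polar decomposition, then $G_T(t)=Vg_t(|T|)$ with $g_t(x)=x/(1+t^2x^2)$. Continuity follows from $|\partial_tg_t|\le t^{-2}$. The substitution $\tau=t/\sqrt{1-t^2}$ gives
\[
\int_0^1g_t(x)\,d\mu(t)=\frac2\pi\int_0^\infty\frac{x\,d\tau}{1+(1+x^2)\tau^2}=\frac{x}{\sqrt{1+x^2}}.
\]
For $x\ge0$ the truncated integrals increase to this bounded function, so the spectral theorem gives strong convergence.
\end{proof}

The following notion expresses that a family of operators has lower order than $T$.

\begin{definition}
A family of bounded operators $K_i\colon\dom(T)\to H$ is \emph{subordinate to $T$} if it is uniformly approximable and there are $C>0$ and $0<\theta\le1$ with
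\[
\|K_iu\|\le C\,\|u\|^\theta\,\|u\|_T^{1-\theta}\qquad\text{for all }i\text{ and all }u\in\dom(T).
\]
\end{definition}

\begin{prop}\label{Compare}
Let $S$ and $T$ be closed, densely defined operators on $H$. Let $(a_i)$ be a family of self-adjoint contractions with $a_i\dom(T)\subseteq\dom(S)$ and $a_i\dom(S)\subseteq\dom(T)$. Suppose that $(Sa_i-a_iT)$ is subordinate to $T$ and that $(Ta_i-a_iS)$ is subordinate to $S$. Then
\[
F_Sa_i\sim a_iF_T .
\]
\end{prop}

\begin{proof}
Since $\|u\|\le\|u\|_T$, we may decrease $\theta$ and use the same $C$ and $\theta$ for both families. Put $K_i:=Sa_i-a_iT$. Let $P_t$ and $Q_t$ be the graph projections of $tT$ and $tS$, and let $a_i$ act diagonally on $H\oplus H$.

For $\xi\in H\oplus H$ write $P_t\xi=(u,tTu)$. Then $\|u\|\le\|\xi\|$ and $\|u\|_T\le t^{-1}\|\xi\|$. Since $1-Q_t$ annihilates $(a_iu,tSa_iu)$, we have
\begin{equation}\label{Key}
(1-Q_t)\,a_iP_t\,\xi=-(1-Q_t)\,(0,\,tK_iu).
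\end{equation}
Thus $(1-Q_t)a_iP_t$ has norm at most $t\cdot Ct^{\theta-1}=Ct^\theta$. It is also $K_i$ composed with bounded maps independent of $i$, so it is uniformly approximable for fixed $t$. By symmetry the same holds for $(1-P_t)a_iQ_t$. Now take the lower left entry of
\[
Q_ta_i-a_iP_t=\big((1-P_t)a_iQ_t\big)^*-(1-Q_t)a_iP_t .
\]
It shows that $\Delta_i(t):=G_S(t)a_i-a_iG_T(t)$ satisfies
\[
\|\Delta_i(t)\|\le2Ct^{\theta-1},\qquad \Delta_i(t)\sim0\ \text{ for each fixed }t.
\]

The bound is $\mu$-integrable. By Lemma \ref{Integral}, $\int_\varepsilon^1\Delta_i\,d\mu$ therefore converges to $F_Sa_i-a_iF_T$ in norm, uniformly in $i$. On $[\varepsilon,1]$ the $\Delta_i$ are equicontinuous, so this integral is in turn a limit of Riemann sums, uniformly in $i$. Each Riemann sum is a uniformly approximable family, and the claim follows.
\end{proof}

\section{Uniformly elliptic operators}\label{SecElliptic}

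We now show that differential operators of lower order are subordinate to a boundary condition. This holds in the interior for every boundary condition, and up to the boundary for semi-regular ones.

\subsection{Boundary conditions and regularity}

A differential operator $D$ of order $m\ge1$ on $E\to M$ is \emph{uniformly elliptic} if its coefficients and each of their derivatives are bounded uniformly over all normal charts, and its principal symbol has a uniformly bounded inverse on unit covectors. A uniformly elliptic operator \emph{over $\olO$} is the restriction of such an operator to $C_c^\infty(\Omega;E)\subseteq H$. We denote it by $D$ as well.

\begin{definition}
Let $D$ be symmetric and uniformly elliptic over $\olO$. A \emph{boundary condition} for $D$ is a closed operator $T$ such that $T$ and $T^*$ both extend $D$. It is
\begin{itemize}
\item \emph{local} if $f\cdot\dom(T)\subseteq\dom(T)$ for all $f\in C_c^\infty(M)$;
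\item \emph{semi-regular} if there is a bounded linear map $e\colon\dom(T)\to H^m(M;E)$ with $(eu)|_\Omega=u$;
\item \emph{regular} if $T$ and $T^*$ are semi-regular.
\end{itemize}
\end{definition}

Since $T\subseteq D^*$, we have $Tu=Du$ as distributions on $\Omega$. If $T$ is a boundary condition, then so is $T^*$.

In \cite{Lyk26} semi-regularity is phrased as an embedding of $\dom(T)$ into the space of restrictions of $H^m(M;E)$ to $\Omega$, with the quotient norm. Taking extensions of least norm gives our formulation. \emph{Semi-interpolation-regularity} asks for compatible bounded extension maps $\dom(|T|^s)\to H^{ms}(M;E)$ for all $s\in[0,1]$, and so contains semi-regularity as the case $s=1$. \emph{Interpolation-regularity} asks this of both $T$ and $T^*$.

We quote the classical interior regularity theorem \cite[Chapter 5, Theorem 11.1]{Tay96}. Let $0<r<r_0/3$. If $u$ and $Du$ are square-integrable over $B(x,3r)$, then $u$ is locally in $H^m$ there, and
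\begin{equation}\label{Interior}
\|u\|_{H^m(B(x,2r))}\le C\big(\|u\|_{L^2(B(x,3r))}+\|Du\|_{L^2(B(x,3r))}\big).
\end{equation}
For fixed $r$ the constant depends only on the bounds for the inverse symbol and for finitely many derivatives of the coefficients. It is therefore independent of $x$.\footnote{The independence of $x$ also follows from the global estimate $\|v\|_{H^j}\le C(\|v\|_{L^2}+\|Dv\|_{H^{j-m}})$ of \cite[Appendix 1]{Shu92}. Fix cut-offs $\varphi_0,\dots,\varphi_m$ in the Euclidean ball of radius $3r$, each equal to $1$ near the support of the next, with $\varphi_m=1$ on the ball of radius $2r$. For $j=1,\dots,m$, taking $v=\varphi_ju$ bounds $\|\varphi_ju\|_{H^j}$ by a multiple of $\|\varphi_{j-1}u\|_{H^{j-1}}+\|\varphi_jDu\|_{L^2}$.}

\subsection{Operators of lower order}

A semi-regular boundary condition gives no control of $\|eu\|_{L^2(M)}$ by $\|u\|$. We therefore use an inequality for intermediate derivatives whose $L^2$-term sees only a given set.

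\begin{lemma}\label{Interpolation}
Let $\theta=5^{1-m}$. There is a constant $C$ such that for all bounded measurable $A\subseteq\RR^n$, all $v\in H^m(\RR^n;\CC^k)$ and all $|\alpha|<m$,
\[
\|\partial^\alpha v\|_{L^2(A)}\le C\,\|v\|_{L^2(A)}^{\theta}\,\|v\|_{H^m(\RR^n)}^{1-\theta}.
\]
\end{lemma}

\begin{proof}
We may assume that $v\in C_c^\infty(\RR^n;\RR)$ and $\|v\|_{H^m}=1$. Let $w=\partial^\beta v$ with $|\beta|\le m-2$, and let a prime denote one fixed partial derivative. Then $w$, $w'$ and $w''$ have $L^2$-norm at most $1$. For $\varepsilon>0$ the function $h(s)=\int_0^s(|\tau|+\varepsilon)^{-1/2}\,d\tau$ satisfies $|h(s)|\le2|s|^{1/2}$. Integration by parts over $\RR^n$ and H\"older's inequality with exponents $4,4,2$ give
\[
\int\frac{|w'|^{5/2}}{(|w|+\varepsilon)^{1/2}}
=\int(h\circ w)'\,w'\,|w'|^{1/2}
=-\frac32\int(h\circ w)\,|w'|^{1/2}\,w''\le3 .
\]
H\"older's inequality with exponents $5/4$ and $5$ now yields
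\[
\int_A|w'|^2\le3^{4/5}\Big(\int_A(|w|+\varepsilon)^2\Big)^{1/5}.
\]
Letting $\varepsilon\to0$ we get $\|w'\|_{L^2(A)}\le2\|w\|_{L^2(A)}^{1/5}$. Apply this $|\alpha|$ times and use $\|v\|_{L^2(A)}\le1$.
\end{proof}

\begin{prop}\label{Lower}
Let $T$ be a boundary condition for $D$, and fix $0<r<r_0/3$. Suppose that $X=\Omega$, or that $X=\olO$ and $T$ is semi-regular. For $i\in I_X$ let $K_i$ be a differential operator of order less than $m$ on $E|_\Omega$. Assume that its coefficients vanish outside $A_i:=\Omega\cap B(x_i,r)$ and are bounded in the normal chart at $x_i$, uniformly in $i$. Then $(K_i)$ is subordinate to $T$.
\end{prop}

\begin{proof}
Let $U\subseteq\RR^n$ be the ball of radius $2r$, and fix $\varphi\in C_c^\infty(U)$ equal to $1$ on the ball of radius $r$. In the normal chart at $x_i$ put $J_iu:=\varphi u$ if $X=\Omega$, and $J_iu:=\varphi\cdot eu$ otherwise. By \eqref{Interior} in the first case and by semi-regularity in the second, the maps $J_i\colon\dom(T)\to H_0^m(U;\CC^k)$ are uniformly bounded. Since $J_iu=u$ on the open set $A_i$, the operator $K_i$ factors as
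\[
\dom(T)\xrightarrow{\ J_i\ }H^m_0(U;\CC^k)\hookrightarrow H^{m-1}(U;\CC^k)\xrightarrow{\ v\,\mapsto\,K_i(v|_{A_i})\ }H,
\]
where the last map includes extension by zero. The outer maps are uniformly bounded. The middle one is independent of $i$, and it is compact by Rellich's theorem. Hence $K_i\sim0$. Finally, Lemma \ref{Interpolation} and $J_iu|_{A_i}=u|_{A_i}$ give
\[
\|K_iu\|\le C\sum_{|\alpha|<m}\|\partial^\alpha J_iu\|_{L^2(A_i)}\le C'\,\|u\|^\theta\,\|u\|_T^{1-\theta}.\qedhere
\]
\end{proof}

\begin{remark}
Lemma \ref{Interpolation} is needed only to weaken the hypotheses of \cite{Lyk26}. Under those hypotheses $e$ is also bounded for the $L^2$-norms, and hence so is $J_i$. The usual inequality $\|v\|_{H^{m-1}}\le C\|v\|_{L^2}^{1/m}\|v\|_{H^m}^{1-1/m}$ on $\RR^n$ then suffices.
\end{remark}

\section{The uniform K-homology classes of a boundary condition}\label{SecClasses}

It remains to combine Lemma \ref{Test} with Propositions \ref{Compare} and \ref{Lower}.

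\begin{thm}\label{Main}
Let $M$ and $E$ have bounded geometry, let $E$ be $p$-multigraded with $p\ge-1$, and let $\Omega\subseteq M$ be open. Let $T$ be a boundary condition for a symmetric uniformly elliptic differential operator $D$ over $\olO$, both odd and multigraded if $p\ge0$. Then $(H,\rho,F_T)$ is a $p$-multigraded uniform Fredholm module
\begin{itemize}
\item[(i)] over $\Omega$;
\item[(ii)] over $(\olO,\dO)$, if $T$ is local and semi-regular;
\item[(iii)] over $\olO$, if $T$ is local, self-adjoint and regular.
\end{itemize}
Whenever they are defined, the classes of these modules have the following properties.
\begin{itemize}
\item[(a)] The excision map sends the class in (ii) to the class in (i).
\item[(b)] The restriction map sends the class in (iii) to the class in (ii).
\item[(c)] The classes in (i) and (ii) are determined by the principal symbol of $D$. In particular they do not depend on $T$.
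\item[(d)] Let $T$ be self-adjoint, and let $\chi\colon\RR\to\RR$ be continuous and odd with $\chi(x)\to1$ as $x\to\infty$. Then $\chi(T)$ may replace $F_T$ in (i), (ii) and (iii), and gives the same classes.
\end{itemize}
\end{thm}

\begin{proof}
We first establish three relations. Let $S$ be a boundary condition for a symmetric uniformly elliptic operator $D'$ with the same principal symbol as $D$ over $\Omega$. Fix $r$, and let $i\in I_\Omega$ and $u\in\dom(T)$. By interior regularity, $\psi_iu$ is an $H^m$-section with compact support in $\Omega$. It is thus an $H^m$-limit of sections in $C_c^\infty(\Omega;E)$, and so lies in $\dom(S)$. On $\dom(T)$ we have
\[
S\psi_i-\psi_iT=[D',\psi_i]+\psi_i(D'-D).
\]
These differential operators have order less than $m$, and they are subordinate to $T$ by Proposition \ref{Lower}. The same holds with $S$ and $T$ exchanged. Proposition \ref{Compare} with $a_i=\psi_i$, followed by Lemma \ref{Test}, gives
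\begin{equation}\label{R1}
F_Sf\sim fF_T\quad\text{over }\Omega.
\end{equation}
If $T$ is local and semi-regular, the same argument applies with $S=T$ and $i\in I_{\olO}$, because locality supplies the inclusion of domains. In that case
\begin{equation}\label{R2}
F_Tf\sim fF_T\quad\text{over }\olO.
\end{equation}
Lastly, apply Proposition \ref{Lower} to $K_i=\psi_i$ and use Lemma \ref{Test} again. For every bounded $W\colon H\to\dom(T)$ we obtain
\begin{equation}\label{R3}
fW\sim0\quad\text{over }\Omega,\text{ and over }\olO\text{ if }T\text{ is semi-regular.}
\end{equation}

Ad (i): Write $F=F_T$. The bounded transform commutes with unitary conjugation and $F_{-T}=-F_T$, so $F$ is odd and multigraded. Relation \eqref{R1} with $S=T$ says that $[F,f]\sim0$ over $\Omega$. Subtracting this from the general case gives
\begin{equation}\label{R4}
(F_S-F_T)f\sim0\quad\text{over }\Omega.
\end{equation}
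For $S=T^*$ this reads $(F^*-F)f\sim0$, by \eqref{Basic}. The adjoint of \eqref{R3} with $W=(1+T^*T)^{-1}$ gives $(1-F^*F)f\sim0$. Therefore, over $\Omega$,
\[
(1-F^2)f=(1-F^*F)f+(F^*-F)Ff\sim(F^*-F)fF\sim0 .
\]

Ad (ii): Combine (i) with \eqref{R2}.

Ad (iii): Here $F=F^*$ and $1-F^2=(1+T^2)^{-1}$, so the claim follows from \eqref{R2} and from \eqref{R3} over $\olO$.

Ad (a), (b): Both hold at the level of modules, by the definition of the two maps.

Ad (c): Let $S$ and $T$ both satisfy the hypotheses of (i), or both those of (ii). Then $K=F_S-F_T$ satisfies $[K,f]\sim0$ over $\Omega$ or $\olO$, respectively. By \eqref{R4}, Lemma \ref{Perturb} applies.

Ad (d): For $g\in C_c(\RR)$ we may take $W=g(T)$ in \eqref{R3}. Passing to uniform limits and adjoints gives $fg(T)\sim0$ and $g(T)f\sim0$ for all $g\in C_0(\RR)$. This holds over $\Omega$, and over $\olO$ in cases (ii) and (iii). The function $g(x)=\chi(x)-x(1+x^2)^{-1/2}$ lies in $C_0(\RR)$ and is odd. So $K=g(T)=\chi(T)-F_T$ is odd and multigraded, and Lemma \ref{Perturb} applies.
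\end{proof}

\begin{example}[Minimal boundary condition]
The relative class exists for every $D$ as in the theorem. Indeed, squaring \eqref{Interior} and summing over all the centers $x_i$ shows that the graph norm of $D$ is equivalent to the $H^m(M;E)$-norm on $C_c^\infty(\Omega;E)$. Hence the closure of $D$ is local and semi-regular, with $e$ the extension by zero. It inherits the grading properties of $D$.
\end{example}

\begin{remark}[Other metrics]
The metric on $\olO$ enters the proof only through Lemma \ref{Test}. That lemma holds for any metric which dominates the distance of $M$ and for which the diameters of the sets $B_i\cap\olO$ tend to zero uniformly as $r\to0$: one replaces $4r$ by the supremum of these diameters. This covers the intrinsic path metric of a manifold with boundary and bounded geometry.
\end{remark}

\end{document}
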